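\documentclass[10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}{Remark}
\renewcommand\refname{Bibliography}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\sF}{\mathscr F}
\newcommand{\prob}{\mathscr P}
\newcommand{\Law}{\mathcal L}
\newcommand{\Lt}{\widetilde L}
\newcommand{\Ht}{\widetilde H}
\newcommand{\gt}{\widetilde g}
\newcommand{\Xh}{\widehat X}
\newcommand{\Ah}{\widehat A}
\newcommand{\Zh}{\widehat Z}
\newcommand{\mh}{\widehat m}
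\newcommand{\ah}{\widehat\alpha}
\newcommand{\xih}{\widehat\xi}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{Distributed Equilibria with Interaction through Controls:\\ A Short Proof of Wellposedness and Mean Field Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lam and M\'esz\'aros showed that displacement semimonotone $N$-player differential games with interaction through controls have a unique distributed equilibrium, which in the symmetric case converges at an explicit rate to the equilibrium of a Mean Field Game of Controls (MFGC). We give a short proof that treats the $N$-player game and the MFGC together, with or without noise. Equilibria are the zeros of a strongly monotone Lipschitz operator on the Hilbert space of controls. Existence follows from Banach's fixed point theorem, and the estimates follow by evaluating such operators at approximate zeros. No wellposedness theory for forward--backward systems, parabolic Schauder estimate or vanishing viscosity limit is needed. The argument also gives the rate of convergence of the gradients of the value functions in the presence of noise, which they left open.
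\end{abstract}

\section{Introduction}

\subsection*{Setting of the $N$-player games.}

Let $d\ge1$, $N\ge2$, $T>0$ and $\beta\ge0$. A state--control pair is written $z=(x,a)\in\R^{2d}$, and $D=(D_x,D_a)$ is the gradient of a cost in the player's own pair. The initial states $\xi^i$, with laws $m^i_0\in\prob_2(\Rd)$, and the Brownian motions $B^i$ are mutually independent. A {\it distributed control} of player $i$ is a measurable feedback $\alpha^i$ for which
\begin{equation}\label{state}
dX^i_t=\alpha^i(t,X^i_t)\,dt+\sqrt{2\beta}\,dB^i_t,\qquad X^i_0=\xi^i,
\end{equation}
is strongly wellposed and $A^i_t:=\alpha^i(t,X^i_t)$ is square integrable. With $Z^i=(X^i,A^i)$ and $Z^{-i}=(Z^j)_{j\ne i}$, this player pays
\[
\E\Bigl[\int_0^TL^i(Z^i_t,Z^{-i}_t)\,dt+g^i(X^i_T,X^{-i}_T)\Bigr].
\]
A {\it distributed equilibrium} is a Nash equilibrium in this class of controls.

The players are independent, so each one feels only the laws of the others. For tuples $\nu=(\nu^j)_j$ and $m=(m^j)_j$ of measures on $\R^{2d}$ and $\Rd$, the {\it lifted costs} are
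\[
\Lt^i(z,\nu):=\int L^i(z,z^{-i})\prod_{j\ne i}d\nu^j(z^j),\qquad
\gt^i(x,m):=\int g^i(x,x^{-i})\prod_{j\ne i}dm^j(x^j),
\]
and $\Ht^i(x,p,\nu):=\max_a\{-p\cdot a-\Lt^i(x,a,\nu)\}$. The system studied in \cite{LM} is
\begin{equation}\label{system}
\left\{
\begin{array}{ll}
-\partial_tw^i-\beta\Delta w^i+\Ht^i(x,D_xw^i,\nu_t)=0, & w^i(T,\cdot)=\gt^i(\cdot,m_T),\\[3pt]
\partial_tm^i_t-\beta\Delta m^i_t+\nabla\cdot(m^i_t\alpha^i_t)=0, & m^i_0\ \text{given},\\[3pt]
\alpha^i(t,x)=-D_p\Ht^i(x,D_xw^i(t,x),\nu_t), & \nu^i_t=(\mathrm{Id},\alpha^i_t)_\sharp m^i_t.
\end{array}
\right.
\end{equation}

\begin{definition}\label{def:sol}
A triple $(w,m,\alpha)$ is a {\it solution} of \eqref{system} if the equations hold, the second one in distributions, and for every $i$:
\begin{itemize}[nosep]
\item $w^i$ and $D_xw^i$ are continuous on $[0,T]\times\Rd$, with $w^i\in C^{1,2}([0,T)\times\Rd)$ if $\beta>0$ and $w^i\in C^1([0,T]\times\Rd)$ if $\beta=0$;
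\item $m^i\in C([0,T];\prob_1(\Rd))$;
\item $\alpha^i$ is continuous, and Lipschitz in $x$ uniformly in $t$.
\end{itemize}
\end{definition}

Second derivatives cannot be required at $t=T$, because the final costs are only $C^{1,1}$. Appendix \ref{app:notion} compares this definition with those of \cite{LM}.

\subsection*{Setting of the MFGC.}

The data are $L:\R^{2d}\times\prob_2(\R^{2d})\to\R$, $g:\Rd\times\prob_2(\Rd)\to\R$ and $m_0\in\prob_2(\Rd)$. Given a flow $\mu_t\in\prob_2(\R^{2d})$ with first marginals $\mh_t$, a representative player minimises
\[
\E\Bigl[\int_0^TL(X_t,A_t,\mu_t)\,dt+g(X_T,\mh_T)\Bigr],\qquad dX_t=A_t\,dt+\sqrt{2\beta}\,dB_t,\quad \Law(X_0)=m_0,
\]
over square integrable progressively measurable $A$. The flow is a {\it mean field equilibrium} if $\mu_t=\Law(X_t,A_t)$ for a minimiser. The {\it MFGC system} is \eqref{system} with a single index and with $(L,g)$ in place of the lifted costs. We write its solution as $(v,\mh,\ah)$, and $\mu_t=(\mathrm{Id},\ah_t)_\sharp\mh_t$.

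Put $m^N_z:=\frac1N\sum_j\delta_{z^j}$ and $m^{N,-i}_z:=\frac1{N-1}\sum_{j\ne i}\delta_{z^j}$. The associated $N$-player game has the costs
\begin{equation}\label{symmetric}
L^i(z^i,z^{-i})=L(z^i,m^{N,-i}_z),\qquad g^i(x^i,x^{-i})=g(x^i,m^{N,-i}_x).
\end{equation}
It is compared with the processes $\Zh^i=(\Xh^i,\Ah^i)$ obtained from \eqref{state} with the feedback $\ah$ and with i.i.d.\ initial states $\xih^i$ of law $m_0$, independent of the Brownian motions.

\subsection*{Summary of the main results.}

The following are the three main theorems of \cite[Theorems 1.6--1.8]{LM}. They hold for every $\beta\ge0$. The assumptions are stated in Section \ref{sec:operator} and form a part of the standing assumptions of \cite{LM}; see Remark \ref{rem:hyp}.

\begin{theorem}\label{thm:N}
Let $(L^i,g^i)_i$ satisfy Assumptions \ref{as:reg} and \ref{as:mon}(a). Then \eqref{system} has a unique solution. Its feedbacks form a distributed equilibrium, and every distributed equilibrium generates the same state and control processes. There is $C>0$ such that any two solutions satisfy
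\[
\sup_{t\in[0,T]}\sum_{i=1}^NW_2(m^i_t,\bar m^i_t)\le C\sum_{i=1}^NW_2(m^i_0,\bar m^i_0).
\]
\end{theorem}

\begin{theorem}\label{thm:MF}
Let $(L,g)$ satisfy Assumptions \ref{as:reg} and \ref{as:mon}(b). Then the MFGC system has a unique solution, which obeys the same stability estimate, and $\mu$ is the unique mean field equilibrium.
\end{theorem}

The convergence is measured by
\[
K(N):=\frac1N\sum_{i=1}^NW_2^2(m^i_0,m_0),\qquad
\e_N:=K(N)+\frac1N+\sup_{t\in[0,T]}\E\,W_2^2\bigl(m^N_{\Xh_t},\mh_t\bigr).
\]

\begin{theorem}\label{thm:conv}
Let $(L,g)$ satisfy Assumptions \ref{as:reg} and \ref{as:mon}(b). There are $C$ and $N_0$, depending only on $d,T,\beta,L,g,m_0$, such that the following holds for $N\ge N_0$, for every solution of \eqref{system} with the costs \eqref{symmetric}, and for every $i$.
\begin{enumerate}[label=\rm(\roman*)]
\item $\displaystyle\norm{D_xw^i-D_xv}_\infty^2+\int_0^T\norm{\alpha^i_t-\ah_t}_\infty^2\,dt\le C\e_N$.
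\item If $L$ and $g$ are $W_2$-Lipschitz in the measure, then $\norm{w^i-v}_\infty^2\le C\e_N$.
\item Almost surely, $\displaystyle\sup_{t\in[0,T]}|X^i_t-\Xh^i_t|^2+\int_0^T|A^i_t-\Ah^i_t|^2\,dt\le C\bigl(|\xi^i-\xih^i|^2+\e_N\bigr)$.
\end{enumerate}
The same is true for each $N<N_0$ for which the costs \eqref{symmetric} satisfy Assumption \ref{as:mon}(a) or Assumption \ref{as:contr}. Under the hypotheses of \cite{LM} this covers all $N\ge2$.
\end{theorem}

To obtain explicit rates, set
\[
r_{d,q}(N):=N^{-\frac{q-2}q}+\begin{cases}N^{-1/2},&d<4,\\ N^{-1/2}\log(1+N),&d=4,\\ N^{-2/d},&d>4.\end{cases}
\]
Let $q>2$ differ from the critical exponent at which the two powers of $N$ agree.\footnote{This is $4$ if $d\le4$ and $2d/(d-2)$ if $d>4$. The second value is printed in \cite{LM} as $d/(d-2)$, which is less than $2$ and which we read as a misprint. Theorem \ref{thm:conv} itself has no exceptional exponent.} By \cite[Theorem 1]{FG}, the empirical measure $m^N$ of $N$ independent samples from $m\in\prob_q(\Rd)$ satisfies $\E W_2^2(m^N,m)\le C_{d,q}(\int|x|^q\,dm)^{2/q}r_{d,q}(N)$. If $m_0\in\prob_q(\Rd)$, the $q$-th moments of $\mh_t$ are bounded because $\ah$ has linear growth. Hence
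\[
\e_N\le C\bigl(K(N)+r_{d,q}(N)\bigr).
\]
Thus (ii) is \cite[Theorem 6.8]{LM}, where the same Lipschitz hypothesis is made. For optimally coupled pairs $(\xi^i,\xih^i)$, as in the proof of \cite[Theorem 6.6]{LM}, that theorem follows by averaging (iii) over $i$ and taking expectations. The gradient bound in (i) is proved in \cite[Theorem 7.3]{LM} for $\beta=0$ and Dirac initial laws, and the stochastic case is left open in the remark after \cite[Theorem 6.8]{LM}.

\subsection*{Literature related to the main results.}

\textit{Mean field limits.} Mean field games originate in \cite{LL,HMC}, and systems of the type \eqref{system} already appear in \cite{LL}. For displacement monotone MFG systems see \cite{MM}. Rates for open-loop equilibria were obtained by synchronous coupling of forward--backward systems in \cite{LT,JT,JM}, and distributed equilibria of separable games were compared with open- and closed-loop ones in \cite{CJR}. The computation behind the constant $C_{disp}$ below and the comparison of $m^N_z$ with $m^{N,-i}_z$ come from \cite{JT,JM}.

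In \cite{LM}, the $N$-player system is solved by two Schauder arguments, one for $\beta>0$ and one for $\beta=0$. The MFGC system is solved with the help of the consistency map and the McKean--Vlasov forward--backward theory of \cite{JM}. Value functions are compared by maximum principles, and gradients through an auxiliary system and two vanishing viscosity limits.

\medskip

\textit{Monotone operators.} Monotonicity of the vector of the players' own gradients goes back to Rosen \cite{Rosen}, and Lemma \ref{lem:Z} is due to Zarantonello \cite{Zar}. The work closest in method is Meynard's \cite{Mey}. For displacement monotone MFGCs he introduces the operator \eqref{F}, shows that it is Lipschitz and strongly monotone, and identifies its zero with the equilibrium. He uses it for numerical schemes, and proves his existence theorem through a forward--backward system. The consistency relation at a fixed time is solved by monotone operator methods in \cite{Mey,LLLM}. For a control theoretic treatment of mean field games see \cite{BTWY}. The envelope, dynamic programming and verification arguments of Section \ref{sec:one} are classical, and we prove the versions that we need.

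\subsection*{Description of the approach.}

We apply one construction to three sets of costs. For the lifted costs it gives Theorems \ref{thm:N} and \ref{thm:MF} at once, and the consistency relation never has to be solved separately. For the costs evaluated at the {\it full} empirical measure it gives an operator that is monotone for every $N$, and of which both equilibria are approximate zeros. This bounds their distance averaged over the players. For a single player started at $(t,x)$ it shows that $D_xw$ depends in a Lipschitz way on the gradients of the costs, which turns the averaged bound into Theorem \ref{thm:conv}. Lifting is linear on Lagrangians, so the difficulty of comparing $D_p\Ht^i$ with the mean field Hamiltonian, met in \cite{LM}, does not arise.

\medskip

\textit{Organisation of the paper.} Section \ref{sec:operator} introduces the operator and Section \ref{sec:one} treats a single player. Theorems \ref{thm:N} and \ref{thm:MF} are proved in Section \ref{sec:wp}, and Theorem \ref{thm:conv} in Section \ref{sec:conv}. The appendices are not used in these proofs. They concern existence without monotonicity and the notion of solution.

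\section{Assumptions and the Monotone Operator}\label{sec:operator}

Spaces of measures carry the distance $W_2$, and $\norm{\cdot}_2$ is the norm of $L^2(\Omega)$.

\begin{assumption}\label{as:reg}
The costs $(L^i,g^i)$, respectively $(L,g)$, satisfy the following.
\begin{enumerate}[nosep]
\item They are continuous and grow at most quadratically.
\item $DL^i$ and $D_xg^i$ are $\Lambda$-Lipschitz in all variables.
\item $L^i$ is convex in $z$ and $\lambda_i$-strongly convex in $a$, with $\lambda_i\ge\lambda>0$, and $g^i$ is convex in $x$.
\end{enumerate}
\end{assumption}

Fix $C_{L,a}>0$ and $C_{L,x},C_g\ge0$ with $C_{disp}:=C_{L,a}-TC_g-\frac{T^2}2C_{L,x}>0$. A pair $(b,\gamma)$ of maps on square integrable random vectors is {\it semimonotone} if, for all $Z=(X,A)$ and $\bar Z=(\bar X,\bar A)$,
\begin{equation}\label{semi}
\begin{aligned}
\E\bigl[(b(Z)-b(\bar Z))\cdot(Z-\bar Z)\bigr]&\ge C_{L,a}\norm{A-\bar A}_2^2-C_{L,x}\norm{X-\bar X}_2^2,\\
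\E\bigl[(\gamma(X)-\gamma(\bar X))\cdot(X-\bar X)\bigr]&\ge-C_g\norm{X-\bar X}_2^2.
\end{aligned}
\end{equation}

\begin{assumption}\label{as:mon}
For some such constants, the following pair is semimonotone.
\begin{enumerate}[label=(\alph*),nosep]
\item For the $N$-player game: $b(Z)=(DL^i(Z^i,Z^{-i}))_i$ and $\gamma(X)=(D_xg^i(X^i,X^{-i}))_i$.
\item For the MFGC: $b(Z)=DL(Z,\Law(Z))$ and $\gamma(X)=D_xg(X,\Law(X))$.
\end{enumerate}
\end{assumption}

The last assumption is used only for $N<N_0$ in Theorem \ref{thm:conv} and in Appendix \ref{app:schauder}.

\begin{assumption}\label{as:contr}
$D_xL^i$ and $D_xg^i$ are bounded, and $\theta:=\max_i\lambda_i^{-1}\sum_{j\ne i}\kappa_{ij}<1$, where $\kappa_{ij}$ is the Lipschitz constant of $D_aL^i$ in $a^j$.
\end{assumption}

\begin{remark}\label{rem:hyp}
Assumption \ref{as:mon} is \cite[Assumptions 5.1 and 6.2]{LM}. Conditions 2 and 3 of Assumption \ref{as:reg} come from \cite[Assumptions 5.2 and 6.1]{LM}; the Lipschitz dependence of $D_xg$ on the measure is implicit there and is used in the proof of \cite[Theorem 6.5]{LM}. The growth condition only makes the lifted costs finite. It is automatic once the values at $z=0$ and $x=0$ are subtracted from the costs, which changes no feedback and shifts $w^i$ by a function of time. Assumption \ref{as:contr} is part of \cite[Assumption 3.1]{LM}. For the costs \eqref{symmetric} it follows from \cite[Assumption 6.1]{LM} for every $N$, since $\kappa_{ij}\le\norm{D^a_mD_aL}_\infty/(N-1)$.
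\end{remark}

A map $F$ from a Hilbert space to itself is {\it $c$-monotone} if $\langle F(A)-F(\bar A),A-\bar A\rangle\ge c\norm{A-\bar A}^2$ for all $A,\bar A$.

\begin{lemma}\label{lem:Z}
If $F$ is Lipschitz and $c$-monotone with $c>0$, it has a unique zero $A^*$, and $\norm{A-A^*}\le c^{-1}\norm{F(A)}$ for every $A$.
\end{lemma}

\begin{proof}
Let $M$ be the Lipschitz constant. Expanding the square shows that $\mathrm{Id}-cM^{-2}F$ is a contraction of ratio $(1-c^2/M^2)^{1/2}$. Its fixed point is $A^*$, and $c\norm{A-A^*}^2\le\langle F(A),A-A^*\rangle$.
\end{proof}

Let $(\sF_s)$ be the augmented filtration generated by the Brownian motions and by an independent $\sigma$-field carrying the initial states. Let $\HH_t$ be the Hilbert space of progressively measurable processes on $[t,T]$ with $\norm U^2:=\E\int_t^T|U_s|^2ds<\infty$. Processes take values in $\Rd$ or $(\Rd)^N$, according to the context. Put $IU_s:=\int_t^sU_r\,dr$, so that
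\begin{equation}\label{CS}
|IU_s|^2\le s\int_t^s|U_r|^2\,dr.
\end{equation}
To $\xi\in L^2(\sF_t)$ and $A\in\HH_t$ we always attach $X_s:=\xi+IA_s+\sqrt{2\beta}(B_s-B_t)$ and $Z_s:=(X_s,A_s)$.

Let $b_s=(b^x_s,b^a_s)$ and $\gamma$ be Lipschitz maps on $L^2(\Omega)$, uniformly in $s$, with $\int_t^T\norm{b_s(0)}_2^2ds<\infty$. In all our examples $b_s(Z)$ is a Borel function of $s$, $Z$ and $\Law(Z)$. The {\it operator of $(b,\gamma)$} is the map $F_\xi:\HH_t\to\HH_t$ given by
\begin{equation}\label{F}
F_\xi(A)_s:=b^a_s(Z_s)+Y_s,\qquad Y_s:=\E\Bigl[\gamma(X_T)+\int_s^Tb^x_r(Z_r)\,dr\Bigm|\sF_s\Bigr].
\end{equation}
By Fubini's theorem,
\begin{equation}\label{Fweak}
\langle F_\xi(A),U\rangle=\E\Bigl[\int_t^Tb_s(Z_s)\cdot(IU_s,U_s)\,ds+\gamma(X_T)\cdot IU_T\Bigr].
\end{equation}

\begin{lemma}\label{lem:F}\
\begin{enumerate}[label=\rm(\roman*),nosep]
\item $F_\xi(A)$ is Lipschitz in $(\xi,A)$, with a constant depending only on $T$ and the Lipschitz constants of $b,\gamma$.
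\item If $\bar F$ is the operator of $(\bar b,\bar\gamma)$, then
\[
\norm{F_\xi(A)-\bar F_\xi(A)}^2\le C_T\Bigl(\int_t^T\norm{(b_s-\bar b_s)(Z_s)}_2^2\,ds+\norm{(\gamma-\bar\gamma)(X_T)}_2^2\Bigr).
\]
\item If $(b,\gamma)$ is semimonotone, then $F_\xi$ is $C_{disp}$-monotone.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from \eqref{CS}, \eqref{F} and Jensen's inequality. For (iii), let $U=A-\bar A$, so that $Z-\bar Z=(IU,U)$. By \eqref{Fweak}, \eqref{semi} and \eqref{CS},
\[
\langle F_\xi(A)-F_\xi(\bar A),U\rangle\ge C_{L,a}\norm U^2-C_{L,x}\int_t^T\norm{IU_s}_2^2\,ds-C_g\norm{IU_T}_2^2\ge C_{disp}\norm U^2.\qedhere
\]
\end{proof}

\section{The Control Problem of a Single Player}\label{sec:one}

Let $\ell_t(z)$ and $h(x)$ be convex with $\Lambda$-Lipschitz gradients. Suppose that $\ell$ is $\lambda$-strongly convex in $a$, and that $\ell$ and $D\ell$ are continuous on $[0,T]\times\R^{2d}$. Set
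\[
J_{t,\xi}(A):=\E\Bigl[\int_t^T\ell_s(Z_s)\,ds+h(X_T)\Bigr],\qquad H(t,x,p):=\max_a\{-p\cdot a-\ell_t(x,a)\}.
\]
The maximiser $a=-D_pH(t,x,p)$ is the unique solution of $D_a\ell_t(x,a)=-p$, and $D_xH=-D_x\ell_t(x,a)$. Thus $H$, $D_xH$ and $D_pH$ are continuous, and the last two are Lipschitz in $(x,p)$.

\begin{proposition}\label{prop:one}\
\begin{enumerate}[label=\rm(\roman*)]
\item The gradient of $J_{t,\xi}$ is the operator $F_\xi$ of $(D\ell,Dh)$. It is $c$-monotone with $c=c(\lambda,\Lambda,T)>0$, so its zero is the unique minimiser of $J_{t,\xi}$.
\item The value function $w(t,x):=\min J_{t,x}$ is the unique solution of
\begin{equation}\label{HJB}
-\partial_tw-\beta\Delta w+H(t,x,D_xw)=0,\qquad w(T,\cdot)=h,
\end{equation}
such that $w$ and $\alpha:=-D_pH(t,x,D_xw)$ are as in Definition \ref{def:sol}. The feedback $\alpha$ generates the minimiser of every $J_{t,\xi}$. The Lipschitz constants in $x$ of $D_xw$ and $\alpha$ depend only on $\lambda,\Lambda,T$.
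\item For a second such pair $(\bar\ell,\bar h)$, and with $C=C(\lambda,\Lambda,T)$,
\begin{align*}
\norm{w-\bar w}_\infty&\le\norm{h-\bar h}_\infty+\int_0^T\norm{\ell_t-\bar\ell_t}_\infty\,dt,\\
\norm{D_xw-D_x\bar w}_\infty^2+\int_0^T\norm{\alpha_t-\bar\alpha_t}_\infty^2\,dt&\le C\Bigl(\norm{Dh-D\bar h}_\infty^2+\int_0^T\norm{D\ell_t-D\bar\ell_t}_\infty^2\,dt\Bigr).
\end{align*}
\end{enumerate}
\end{proposition}

\begin{proof}
Constants depend at most on $\lambda,\Lambda,T,d,\beta$ and a bound for $|\ell_t(0)|+|D\ell_t(0)|+|Dh(0)|$. We write $\rho:=1+|x|$.

\medskip

\textit{Step 1: strong convexity.} Formula \eqref{Fweak} identifies the gradient. For $U=A-\bar A$ put $Q_s:=(D\ell_s(Z_s)-D\ell_s(\bar Z_s))\cdot(IU_s,U_s)$. Convexity gives $Q_s\ge0$. Strong convexity in $a$ and Young's inequality give $Q_s\ge\frac\lambda2|U_s|^2-C|IU_s|^2$. By \eqref{CS}, the function $\varphi(s):=\int_t^s|U_r|^2dr$ therefore satisfies $\varphi(s)\le C\int_t^TQ+C\int_t^s\varphi$. Gr\"onwall's inequality gives $\varphi(T)\le C\int_t^TQ$. Since $h$ is convex, taking expectations proves (i). Continuity in time has not been used.

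\medskip

\textit{Step 2: the gradient and dynamic programming.} Let $A^{t,x}$ minimise $J_{t,x}$. Lemmas \ref{lem:Z} and \ref{lem:F}(i) give $\norm{A^{t,x}-A^{t,y}}\le C|x-y|$ and $\norm{A^{t,x}}\le C\rho$. The function $(x,A)\mapsto J_{t,x}(A)$ has a Lipschitz gradient, whose $A$-component vanishes at $(x,A^{t,x})$. A Taylor expansion at this point shows that $w$ is differentiable in $x$, with
\begin{equation}\label{grad}
D_xw(t,x)=\E\Bigl[Dh(X^{t,x}_T)+\int_t^TD_x\ell_s(Z^{t,x}_s)\,ds\Bigr].
\end{equation}
Hence $|D_xw|\le C\rho$, and $D_xw$ and $\alpha$ are Lipschitz in $x$ as claimed.

Next, $\min J_{s,\xi}=\E\,w(s,\xi)$ for every $\xi\in L^2(\sF_s)$. Indeed, $F_x$ preserves the closed subspace of $\HH_s$ of controls adapted to the increments of $B$ after time $s$. By Lemma \ref{lem:Z}, $A^{s,x}$ lies in this subspace, so it is independent of $\sF_s$. If $\xi$ takes finitely many values $x_k$, then $\sum_k\mathbf 1_{\{\xi=x_k\}}A^{s,x_k}$ is the zero of $F_\xi$, and its cost is $\E\,w(s,\xi)$. The general case follows by continuity in $\xi$. Splitting a control at time $s>t$ now gives
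\begin{equation}\label{DPP}
w(t,x)=\min_A\E\Bigl[\int_t^s\ell_r(Z_r)\,dr+w(s,X_s)\Bigr],
\end{equation}
and the minimum is attained at $A^{t,x}$.

\medskip

\textit{Step 3: the equation.} Put $\tau:=s-t$, $p:=D_xw(s,x)$ and $\eta:=x+\sqrt{2\beta}(B_s-B_t)$. Let $P_\tau f(x):=\E f(\eta)$ be the heat semigroup, which is the identity if $\beta=0$.

The optimal control solves $D_a\ell_r(X_r,A_r)=-Y_r$, where $\norm{X_r}_2+\norm{Y_r}_2\le C\rho$. By strong convexity, $\norm{A_r}_2\le C\rho$ for a.e.\ $r$. The deterministic control $A_r=-D_pH(r,x,p)$ obeys the same bound. For both controls, $\norm{IA_s}_2\le C\rho\tau$ and $\norm{X_r-x}_2\le C\rho\sqrt\tau$ on $[t,s]$. Moreover,
\begin{align*}
|\ell_r(X_r,A_r)-\ell_r(x,A_r)|&\le C(\rho+|Z_r|)\,|X_r-x|,\\
|w(s,X_s)-w(s,\eta)-p\cdot IA_s|&\le C(|\eta-x|+|IA_s|)\,|IA_s|.
\end{align*}
So for both controls the expectation in \eqref{DPP} equals
\[
P_\tau w_s(x)+\E\int_t^s\bigl(\ell_r(x,A_r)+p\cdot A_r\bigr)\,dr+O(\rho^2\tau^{3/2}).
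\]
The integrand is at least $-H(r,x,p)$, with equality for the second control. Therefore
\begin{equation}\label{step}
w_t(x)=P_\tau w_s(x)-\int_t^sH(r,x,D_xw_s(x))\,dr+O(\rho^2\tau^{3/2}).
\end{equation}
As $D_xw_s$ is Lipschitz, $|P_\tau w_s-w_s|\le C\tau$, and so $|w_t-w_s|\le C\rho^2\tau$. Comparing the gradient of $w_t-w_s$ with its difference quotients of step $\rho\sqrt\tau$, we get
\begin{equation}\label{holder}
|D_xw(t,x)-D_xw(s,x)|\le C(1+|x|)\,|t-s|^{1/2}.
\end{equation}
Thus $f_t(x):=H(t,x,D_xw_t(x))$ is continuous, and locally Lipschitz in $x$, with $|f|\le C\rho^2$ and $|D_xf|\le C\rho$. Iterating \eqref{step} along partitions of $[t,T]$ with vanishing mesh gives
\[
w_t=P_{T-t}h-\int_t^TP_{r-t}f_r\,dr.
\]
If $\beta=0$, this says that $w$ is a $C^1$ solution of \eqref{HJB}. If $\beta>0$, put one derivative on the heat kernel and one on $f$ to get $|D^2_{xx}P_\tau f_r|\le C\rho\tau^{-1/2}$. This bound is integrable in $\tau$. Hence for $t<T$ the formula can be differentiated twice in $x$ and once in $t$, the derivatives are continuous, and \eqref{HJB} holds.

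\medskip

\textit{Step 4: verification.} Let $w$ now be any solution in the stated class, with feedback $\alpha$. Then $D_xw=-D_a\ell_t(x,\alpha)$ has linear growth, and It\^o's formula gives
\begin{equation}\label{verif}
J_{t,\xi}(A)=\E\,w(t,\xi)+\E\int_t^T\bigl(\ell_s(Z_s)+A_s\cdot D_xw+H(s,X_s,D_xw)\bigr)\,ds,
\end{equation}
where $D_xw$ is evaluated at $(s,X_s)$. The integrand is nonnegative and vanishes exactly when $A_s=\alpha(s,X_s)$. So $\alpha$ generates the minimiser and $w$ is the value function. This proves (ii).

\medskip

\textit{Step 5: comparison.} The first bound in (iii) holds for $|J_{t,x}-\bar J_{t,x}|$ at every control, hence for the minima. Let $\delta^2$ be the bracket in the second bound. Lemmas \ref{lem:Z} and \ref{lem:F}(ii) give
\[
\norm{A^{t,x}-\bar A^{t,x}}\le c^{-1}\norm{F_x(\bar A^{t,x})-\bar F_x(\bar A^{t,x})}\le C\delta.
\]
Then $|D_xw-D_x\bar w|\le C\delta$ by \eqref{grad}. Finally,
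\[
\lambda|\alpha-\bar\alpha|\le|D_a\ell_t(x,\alpha)-D_a\ell_t(x,\bar\alpha)|\le|D_xw-D_x\bar w|+\norm{D\ell_t-D\bar\ell_t}_\infty.\qedhere
\]
\end{proof}

\section{Existence, Uniqueness and Stability}\label{sec:wp}

We treat both games together. For the MFGC there is one index and $(\Lt^1,\gt^1)=(L,g)$. Write $[Z]:=(\Law(Z^i))_i$. From now on $F_\xi$ is the operator on $\HH_0$ of the pair
\[
\tilde b(Z):=\bigl(D\Lt^i(Z^i,[Z])\bigr)_i,\qquad\tilde\gamma(X):=\bigl(D_x\gt^i(X^i,[X])\bigr)_i,
\]
which is Lipschitz under Assumption \ref{as:reg}. A control $A\in\HH_0$ determines the {\it frozen costs}
\begin{equation}\label{frozen}
\ell^i_t:=\Lt^i(\cdot,[Z_t]),\qquad h^i:=\gt^i(\cdot,[X_T]).
\end{equation}
By Proposition \ref{prop:one}(i), which needs no continuity in time,
\begin{equation}\label{zero}
F_\xi(A)=0\quad\Longleftrightarrow\quad\text{each $A^i$ is optimal for the costs $(\ell^i,h^i)$.}
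\end{equation}
If $t\mapsto[Z_t]$ is continuous, the frozen costs satisfy all the hypotheses of Section \ref{sec:one}.

We use the superposition principle \cite[Theorem 2.5]{Tre}: a narrowly continuous curve of probability measures that solves $\partial_tm-\beta\Delta m+\nabla\cdot(m\alpha)=0$, with $\int_0^T\!\int|\alpha|\,dm_t\,dt<\infty$, is the flow of marginals of a weak solution of $dX_t=\alpha(t,X_t)\,dt+\sqrt{2\beta}\,dB_t$.

\begin{lemma}\label{lem:sol}
Let Assumption \ref{as:reg} hold, let $(w,m,\alpha)$ solve \eqref{system}, and let $Z=(X,A)$ be generated by \eqref{state}. Then $\nu_t=[Z_t]$, each $w^i$ is the value function of the costs \eqref{frozen}, and $F_\xi(A)=0$.
\end{lemma}

\begin{proof}
The feedbacks are Lipschitz, so \eqref{state} has uniqueness in law and the superposition principle gives $m_t=[X_t]$. Hence $\nu_t=[Z_t]$, and this flow is continuous. Apply Proposition \ref{prop:one}(ii) and \eqref{zero}.
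\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:N} and \ref{thm:MF}]
\textit{Step 1: the zero.} The pair $(\tilde b,\tilde\gamma)$ is semimonotone. For the MFGC this is the assumption. For the $N$-player game, Fubini's theorem gives
\begin{equation}\label{unlift}
\E\bigl[\tilde b(Z)\cdot V\bigr]=\sum_i\E\bigl[DL^i(Z^i,Z^{-i})\cdot V^i\bigr]\quad\text{if the pairs $(Z^i,V^i)$ are independent,}
\end{equation}
and likewise for $\tilde\gamma$. For $(\tilde b,\tilde\gamma)$, both sides of \eqref{semi} depend only on the individual laws of the pairs $(Z^i,\bar Z^i)$. We may thus take these pairs independent, and \eqref{unlift} reduces the claim to Assumption \ref{as:mon}(a). By Lemmas \ref{lem:Z} and \ref{lem:F}, $F_\xi$ has a unique zero $A$.

\medskip

\textit{Step 2: existence.} By \eqref{F}, $\tilde b^a(X_t,A_t)=-Y_t$ for all $t$ in a set of full measure. For $t,s$ in this set, \eqref{semi} with equal states gives
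\[
C_{L,a}\norm{A_t-A_s}_2\le\norm{\tilde b^a(X_t,A_t)-\tilde b^a(X_t,A_s)}_2\le\norm{Y_t-Y_s}_2+C\norm{X_t-X_s}_2.
\]
Both $X$ and $Y$ lie in $C([0,T];L^2(\Omega))$, since $Y$ is the sum of a square integrable Brownian martingale and a time integral. So $A$ has a version in this space. Let $(w^i,\alpha^i)$ be given by Proposition \ref{prop:one} for the costs \eqref{frozen}. By \eqref{zero}, $A^i_t=\alpha^i(t,X^i_t)$ for a.e.\ $t$, and then for every $t$ by continuity. Put $m_t:=[X_t]$. Then $\Law(Z^i_t)=(\mathrm{Id},\alpha^i_t)_\sharp m^i_t$, and It\^o's formula gives the equation for $m^i$. Thus $(w,m,\alpha)$ solves \eqref{system}.

\medskip

\textit{Step 3: stability and uniqueness.} Take two solutions, and choose each pair $(\xi^i,\bar\xi^i)$ to be an optimal coupling of their initial laws. By Lemma \ref{lem:sol}, $F_\xi(A)=F_{\bar\xi}(\bar A)=0$. Hence
\[
C_{disp}\norm{A-\bar A}\le\norm{F_\xi(\bar A)-F_{\bar\xi}(\bar A)}\le C\norm{\xi-\bar\xi}_2.
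\]
It follows that $\sum_iW_2^2(m^i_t,\bar m^i_t)\le\norm{X_t-\bar X_t}_2^2\le C\sum_iW_2^2(m^i_0,\bar m^i_0)$, which implies the stated estimate. If the initial laws agree, then $A=\bar A$. The flows $\nu$ and $\bar\nu$ then agree, and so do $w$ and $\alpha$ by Lemma \ref{lem:sol}.

\medskip

\textit{Step 4: equilibria.} For the MFGC, \eqref{zero} says that the equilibria are exactly the flows generated by zeros of $F_\xi$. In the $N$-player game, independence shows that a distributed control of player $i$ has the same cost in the game as in the frozen problem. So $\alpha$ is a distributed equilibrium.

Conversely, let $A$ be the control process of any distributed equilibrium, and let $J$ be the frozen cost functional of player $i$. Choose $A^k\to A$ in $\HH_0$ with $A^k\in C([0,T];L^2(\Omega))$. Let $U^k$ be optimal for player $i$ when the costs are frozen along $A^k$. It is generated by a Lipschitz feedback, so $J(A^i)\le J(U^k)$. By Lemma \ref{lem:F}(ii), $\norm{\nabla J(U^k)}\le C\norm{A^k-A}\to0$, and by Lemma \ref{lem:Z}, $U^k$ tends to the minimiser of $J$. Hence $A^i$ minimises $J$ for every $i$, and $A$ is the zero of $F_\xi$.
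\end{proof}

\section{Convergence to the Mean Field Game}\label{sec:conv}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
All constants are independent of $N$. Spreading the mass at $z^i$ evenly over the other points shows that
\begin{equation}\label{drop}
W_2^2(m^N_z,m^{N,-i}_z)\le\frac1{N(N-1)}\sum_{j\ne i}|z^i-z^j|^2,\qquad\text{so}\qquad\sum_iW_2^2(m^N_z,m^{N,-i}_z)\le\frac4N|z|^2.
\end{equation}
Since $\Zh^i_t$ is the image of $\Xh^i_t$ under the Lipschitz map $(\mathrm{Id},\ah_t)$, we also have
\begin{equation}\label{sample}
\norm{\Zh^i_t}_2\le C,\qquad\E\,W_2^2\bigl(m^N_{\Zh_t},\mu_t\bigr)\le C\e_N.
\end{equation}
Statements (i) and (ii) involve only laws. In Steps 1 and 2 we may therefore take the pairs $(\xi^i,\xih^i)$ independent and optimally coupled, so that $\norm{\xi-\xih}_2^2=NK(N)$.

\medskip

\textit{Step 1: the averaged bound.} We claim that
\begin{equation}\label{avg}
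\mathcal E:=\int_0^T\norm{Z_t-\Zh_t}_2^2\,dt+\norm{X_T-\Xh_T}_2^2\le CN\e_N.
\end{equation}
Let $G$ be the operator of the pair
\[
b(Z)=\bigl(DL(Z^i,m^N_Z)\bigr)_i,\qquad\gamma(X)=\bigl(D_xg(X^i,m^N_X)\bigr)_i.
\]
This pair is Lipschitz uniformly in $N$, because $NW_2^2(m^N_z,m^N_{\bar z})\le|z-\bar z|^2$. It is also semimonotone: for fixed $z,\bar z\in(\R^{2d})^N$, apply Assumption \ref{as:mon}(b) to $(z^\iota,\bar z^\iota)$, with $\iota$ uniform on $\{1,\dots,N\}$. For $U:=A-\Ah$, Lemma \ref{lem:F} gives
\[
C_{disp}\norm U^2\le\langle G_\xi(A),U\rangle-\langle G_{\xih}(\Ah),U\rangle+C\norm{\xi-\xih}_2\norm U.
\]
In the first bracket, replace $m^N$ by $m^{N,-i}$ in the $i$-th component. By \eqref{Fweak} and \eqref{unlift} the result is $\langle F_\xi(A),U\rangle$, which vanishes by Lemma \ref{lem:sol}. In the second bracket, replace the empirical measures by $\mu_t$ and $\mh_T$. The result vanishes by the same lemma for the MFGC. Lemma \ref{lem:F}(ii), \eqref{drop} and \eqref{sample} bound the errors of these two replacements, and we obtain
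\[
\norm U^2\le CN\e_N+\frac CN\Bigl(\int_0^T\norm{Z_t}_2^2\,dt+\norm{X_T}_2^2\Bigr)\le CN\e_N+\frac CN(\mathcal E+N).
\]
Now $\mathcal E\le C(NK(N)+\norm U^2)$ and $N\e_N\ge1$, so $\mathcal E\le CN\e_N+C_0\mathcal E/N$. This proves \eqref{avg} for $N\ge N_0:=2C_0$.

For the finitely many $N<N_0$ it suffices to show $\norm A\le C(1+\norm\xi_2)$, because then $\mathcal E\le C(1+K(N))\le CN\e_N$. Under Assumption \ref{as:mon}(a), Lemma \ref{lem:Z} gives $\norm A\le C\norm{F_\xi(0)}$, which is enough. Under Assumption \ref{as:contr}, the process $Y$ in the equation $\tilde b^a(Z_t)=-Y_t$ is bounded, and strong convexity gives
\[
\norm{A^i_t}_2\le C(1+\norm{X_t}_2)+\theta\max_j\norm{A^j_t}_2.
\]
Take the maximum over $i$, absorb the last term and apply Gr\"onwall's inequality.

\medskip

\textit{Step 2: values, gradients and feedbacks.} Fix $i$. The triangle inequality through $m^{N,-i}_{\Zh_t}$ and $m^N_{\Zh_t}$, with \eqref{drop} and \eqref{sample}, gives
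\[
\E\,W_2^2\bigl(m^{N,-i}_{Z_t},\mu_t\bigr)\le\frac3{N-1}\norm{Z_t-\Zh_t}_2^2+C\e_N,
\]
and likewise for the states at time $T$. By \eqref{avg},
\begin{equation}\label{env}
\int_0^T\E\,W_2^2\bigl(m^{N,-i}_{Z_t},\mu_t\bigr)\,dt+\E\,W_2^2\bigl(m^{N,-i}_{X_T},\mh_T\bigr)\le C\e_N.
\end{equation}
By Lemma \ref{lem:sol}, $w^i$ and $v$ are the value functions of the costs
\[
\Bigl(\E\,L\bigl(\cdot,m^{N,-i}_{Z_t}\bigr),\ \E\,g\bigl(\cdot,m^{N,-i}_{X_T}\bigr)\Bigr)\qquad\text{and}\qquad\bigl(L(\cdot,\mu_t),\ g(\cdot,\mh_T)\bigr).
\]
The gradients of these costs differ, uniformly in space, by at most $\Lambda\E W_2(m^{N,-i}_{Z_t},\mu_t)$ and $\Lambda\E W_2(m^{N,-i}_{X_T},\mh_T)$. Under the hypothesis of (ii), the same holds for the costs themselves, with another constant. Proposition \ref{prop:one}(iii) and \eqref{env} now give (i) and (ii).

\medskip

\textit{Step 3: trajectories.} Let the initial states be coupled in any way. The noise cancels in $X^i-\Xh^i=\xi^i-\xih^i+I(A^i-\Ah^i)$, and
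\[
|A^i_t-\Ah^i_t|\le\norm{\alpha^i_t-\ah_t}_\infty+C|X^i_t-\Xh^i_t|.
\]
So (iii) follows from (i) and Gr\"onwall's inequality.
\end{proof}

\appendix

\section{Existence without Semimonotonicity}\label{app:schauder}

Besides its main theorems, \cite{LM} contains an existence result that uses no monotonicity, namely \cite[Theorem 3.3]{LM}. It too follows from Section \ref{sec:one}. The proof is a variant of the Schauder scheme of \cite{LM}, with $D_xw$ as the unknown in place of $\alpha$.

\begin{theorem}
Let Assumptions \ref{as:reg} and \ref{as:contr} hold, except that $D_xL^i$ and $D_xg^i$ need only be continuous in the variables of the other players. Then \eqref{system} has a solution for every $\beta\ge0$.
\end{theorem}

\begin{proof}
By \eqref{grad} and Proposition \ref{prop:one}(ii), one constant $M$ bounds $D_xw^i$ and its Lipschitz constant in $x$ for all frozen costs. Let $\mathscr K$ be the set of $u=(u^i)_i$ with
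\[
|u^i|\le M,\qquad|u^i(t,x)-u^i(s,y)|\le M|x-y|+M'(1+|x|)|t-s|^{1/2}.
\]
This set is convex, and compact for locally uniform convergence. For $u\in\mathscr K$ and adapted $A\in C([0,T];L^2(\Omega))$, put $\Psi_u(A)^i_t:=-D_p\Ht^i(X^i_t,u^i(t,X^i_t),[Z_t])$. Strong convexity gives
\[
\norm{\Psi_u(A)^i_t-\Psi_u(\bar A)^i_t}_2\le\theta\max_j\norm{A^j_t-\bar A^j_t}_2+C\norm{X_t-\bar X_t}_2.
\]
So for large $k$, $\Psi_u$ is a contraction in the norm $\sup_te^{-kt}\max_i\norm{A^i_t}_2$, uniformly in $u$. Its fixed point $A^u$ is bounded independently of $u$ and $M'$, and is continuous in $u$ by dominated convergence.

Let $S(u):=(D_xw^i)_i$, where $w^i$ is the value function of the costs frozen along $A^u$. The constant in \eqref{holder} does not depend on $u$ or $M'$, so $S(\mathscr K)\subset\mathscr K$ for large $M'$. If $u_n\to u$, the gradients of the frozen costs converge pointwise, with uniform linear growth. By Lemmas \ref{lem:Z} and \ref{lem:F}(ii) the optimal controls from each $(t,x)$ converge, and \eqref{grad} gives $S(u_n)\to S(u)$ pointwise, hence in $\mathscr K$. By the Schauder--Tychonoff theorem, the continuous map $S$ has a fixed point $u$. Then $A^u$ is generated by the optimal feedbacks of its own frozen costs, and we conclude as in Step 2 of Section \ref{sec:wp}.
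\end{proof}

\begin{remark}
The bound on $D_xg^i$ cannot be dropped. Let $d=1$, $N=2$, $\beta=0$, $T=3\pi/2$ and $(\xi^1,\xi^2)=(0,1)$. With $y$ the opponent's state, take
\[
L^1=\tfrac12a^2-ay+y^2,\qquad L^2=\tfrac12a^2+ay+y^2,\qquad g^1=\tfrac12x^2,\qquad g^2=0.
\]
By Lemma \ref{lem:sol}, a solution would satisfy $\dot X^1=X^2-X^1_T$ and $\dot X^2=-X^1$. Then $X^1_t=(1-X^1_T)\sin t$, which at $t=T$ reads $X^1_T=X^1_T-1$. These costs satisfy \cite[Assumption 4.1]{LM}. So the auxiliary result \cite[Theorem 4.2]{LM} needs a further hypothesis, such as Assumption \ref{as:mon}(a) or \ref{as:contr}.
\end{remark}

\section{On the Notion of Solution}\label{app:notion}

For the MFGC, \cite[Definition 1.5]{LM} does not require a Lipschitz feedback. This makes no difference to uniqueness.

\begin{lemma}
Let Assumption \ref{as:reg} hold. Suppose that $(v,\mh,\ah)$ solves the MFGC system as in Definition \ref{def:sol}, with the Lipschitz condition on $\ah$ replaced by $\mu\in C([0,T];\prob_2(\R^{2d}))$. Then $v$ is the value function $w$ of the costs $\ell_t=L(\cdot,\mu_t)$ and $h=g(\cdot,\mh_T)$. In particular $\ah$ is Lipschitz in $x$.
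\end{lemma}

\begin{proof}
Let $\alpha$ be the optimal feedback and $\phi:=v-w$. Since $H$ is $\Lambda^{-1}$-strongly convex in $p$,
\[
(\partial_t+\beta\Delta+\alpha\cdot D_x)\phi\ge\frac1{2\Lambda}|D_x\phi|^2.
\]
Take $k>0$ with $2\beta k\Lambda\le1$. Along any optimal trajectory, $e^{-k\phi}$ is a positive local supermartingale with final value $1$. Hence $v\le w$.

Let $\beta>0$. The superposition principle gives a weak solution $X$ with drift $A_t=\ah(t,X_t)$ and $\Law(Z_t)=\mu_t$. The process $D_xv(t,X_t)=-D_a\ell_t(Z_t)$ is square integrable, so \eqref{verif} holds along $X$ for both $v$ and $w$. Its integrand vanishes for $v$. Since $v\le w$, it follows that $A_t=\alpha(t,X_t)$ and $v(t,X_t)=w(t,X_t)$ almost surely. Thus $X$ is a nondegenerate diffusion with Lipschitz drift. Its law has full support for $t>0$, and so $v=w$.

Let $\beta=0$. Integrating \eqref{HJB} along the segment from $(0,0)$ to $(s,y)$ gives $v(s,y)\ge-C(1+|y|^2)/s$. Let $X$ be a maximal solution, on $[t,t^*)$, of $\dot X=\ah(s,X)$ with $X_t=x$ and $t>0$. Along it, $\int_r^s\ell=v(r,X_r)-v(s,X_s)$. Since $\ell\ge\frac\lambda4|a|^2-C(1+|x|^2)$, we get
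\[
\frac\lambda4\int_r^s|\dot X|^2\le C_r+C(t^*-r)\int_r^s|\dot X|^2,\qquad t\le r\le s<t^*.
\]
Taking $r$ close to $t^*$ excludes blow-up. So $X$ reaches time $T$ with finite energy, and $v(t,x)=J_{t,x}(\dot X)\ge w(t,x)$. The case $t=0$ follows by continuity.
\end{proof}

\begin{remark}
For $\beta>0$, \cite[Definition 1.3]{LM} places the feedbacks in $C([0,T];W^{1,\infty})$, which in the proofs there means continuous, uniformly Lipschitz in $x$, and bounded. In that setting $D_xL^i$ and $D_xg^i$ are bounded, hence so is $D_xw^i$ by \eqref{grad}. The consistency relation gives
\[
\lambda|\alpha^i(t,x)|\le|D_xw^i(t,x)+D_a\Lt^i(x,0,\nu_t)|\le\Lambda|\alpha^i(t,x)|.
\]
So the feedback $\alpha^i$ of Theorem \ref{thm:N} is bounded if and only if $x\mapsto D_aL^i((x,0),0)$ is bounded. By uniqueness, we obtain a solution with bounded feedbacks whenever one exists.

In \cite{LM} the bound is drawn from Theorem A.1 of that paper, but it has to be assumed. To see this, let $d=1$ and $f(y)=(1-y^2)^{-1}$. Take a smooth $\chi$ with $\chi'\ge0$, $0\le\chi''\le1$ and $\chi'(+\infty)=+\infty$. Let $L(x,a)$ be the Legendre transform of
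\[
\Phi(y,p)=\tfrac12(y^2+p^2)+\chi(f(y)-p),\qquad|y|<1,\quad p\in\R.
\]
Then $L$ is smooth and convex, with $D^2L\le\mathrm{Id}$, $|D_xL|<1$, $D^2_{aa}L\ge1/\Phi_{pp}\ge\frac12$ and $L\ge ca^2-C$. The costs $L^i=L$ and $g^i=0$ satisfy all the hypotheses of \cite{LM} for small $T$. The point $(y,p)=DL(x,0)$ solves $p=\chi'(f(y)-p)$ and $x=y+pf'(y)$. A bound on $p$ would bound $f(y)$ and then $x$, so $D_aL(\cdot,0)$ is unbounded.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BTWY} A.~Bensoussan, H.~M.~Tai, T.~K.~Wong and S.~C.~P.~Yam. A control theoretical approach to mean field games and associated master equations. arXiv:2402.01639, 2024.

\bibitem{CJR} M.~Cirant, J.~Jackson and D.~F.~Redaelli. A non-asymptotic approach to monotone stochastic differential games with many players. arXiv:2505.01526, 2025.

\bibitem{FG} N.~Fournier and A.~Guillin. On the rate of convergence in Wasserstein distance of the empirical measure. {\it Probab. Theory Related Fields}, 162:707--738, 2015.

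\bibitem{HMC} M.~Huang, R.~P.~Malham\'e and P.~E.~Caines. Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle. {\it Commun. Inf. Syst.}, 6, 2006.

\bibitem{JM} J.~Jackson and A.~R.~M\'esz\'aros. Quantitative convergence for displacement monotone mean field games of controls. arXiv:2507.17014, 2025.

\bibitem{JT} J.~Jackson and L.~Tangpi. Quantitative convergence for displacement monotone mean field games with controlled volatility. arXiv:2304.04543, 2023.

\bibitem{LM} H.~J.~Lam and A.~R.~M\'esz\'aros. Distributed equilibria for $N$-player differential games with interaction through controls: existence, uniqueness and large $N$ limit. arXiv:2603.29707, 2026.

\bibitem{LL} J.-M.~Lasry and P.-L.~Lions. Mean field games. {\it Jpn. J. Math.}, 2:229--260, 2007.

\bibitem{LT} M.~Lauri\`ere and L.~Tangpi. Convergence of large population games to mean field games with interaction through the controls. {\it SIAM J. Math. Anal.}, 54, 2022.

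\bibitem{LLLM} M.~Li, H.~Liao, X.~Liu and C.~Mou. On the fixed-point problem in mean field games of control. arXiv:2612.10524, 2026.

\bibitem{MM} A.~R.~M\'esz\'aros and C.~Mou. Mean field games systems under displacement monotonicity. arXiv:2109.06687, 2021.

\bibitem{Mey} C.~Meynard. Extragradient methods for mean field games of controls and mean field type FBSDEs. arXiv:2602.14621, 2026.

\bibitem{Rosen} J.~B.~Rosen. Existence and uniqueness of equilibrium points for concave $n$-person games. {\it Econometrica}, 33:520--534, 1965.

\bibitem{Tre} D.~Trevisan. Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients. {\it Electron. J. Probab.}, 21, paper no.~22, 2016.

\bibitem{Zar} E.~H.~Zarantonello. Solving functional equations by contractive averaging. Technical Report 160, Mathematics Research Center, University of Wisconsin, 1960.

\end{thebibliography}

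\end{document}
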